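\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\ep}{\varepsilon}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sg}{\mathsf{g}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Well-posedness of cylindrical jets: a short proof]
{A Short Proof of the Well-posedness of Cylindrical Jets with Surface Tension}
\author{Claude}
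\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 35Q35; Secondary: 35R35, 76B45.}
\keywords{Dirichlet--Neumann operator, jet flow, vanishing viscosity.}

\begin{abstract}
The motion of an infinite axisymmetric jet under surface tension is a problem going back to
Plateau and Rayleigh. Huang and Karakhanyan proved by paradifferential calculus that it is locally
solvable for data of any size in $H^{s+1/2}\times H^s$, $s>5/2$, with uniqueness and stability
when $s>4$.

We give a short proof which uses only Fourier multipliers, product estimates and integration by
parts. A single energy inequality, for the difference of two solutions, yields the a priori
bound, the convergence of viscous approximations, uniqueness and continuity in time. Uniqueness
and stability are obtained for all $s>5/2$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

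Plateau \cite{Pl} observed that surface tension breaks a long liquid cylinder into drops, and in
1879 Rayleigh \cite{Ra} accounted for this by analysing small axisymmetric displacements. The
corresponding nonlinear Cauchy problem was solved by Huang and Karakhanyan \cite{HK}. The purpose
of this paper is to give a simpler proof of their theorem.

In cylindrical coordinates the fluid fills the region $\Omega_\eta=\{r<\eta(t,z)\}\subset\R^3$,
where $\eta\to R>0$ as $|z|\to\infty$. For a function $f(z)$, let $\Psi\in H^1(\Omega_\eta)$ be
its harmonic extension, so that
\begin{equation}\label{laplace}
\p_z(r\Psi_z)+\p_r(r\Psi_r)=0\quad\text{for }0<r<\eta,\qquad \Psi|_{r=\eta}=f .
\end{equation}
The Dirichlet--Neumann (DN) operator is $G[\eta]f=(\Psi_r-\eta_z\Psi_z)|_{r=\eta}$. If $\psi$ is
the trace of the velocity potential and the surface tension coefficient is $1$, the irrotational
Euler equations take the form of Zakharov's system
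\begin{equation}\label{zak}
\left\{
\begin{aligned}
\p_t\eta&=G[\eta]\psi,\\
\p_t\psi&=-\frac{\psi_z^2}{2}+\frac{(\eta_z\psi_z+G[\eta]\psi)^2}{2(1+\eta_z^2)}
+\kappa(\eta)+\frac1{2R},
\end{aligned}\right.
\end{equation}
in which the mean curvature is
\[
\kappa(\eta)=\p_z\Big(\frac{\eta_z}{2\sqrt{1+\eta_z^2}}\Big)-\frac{1}{2\eta\sqrt{1+\eta_z^2}} .
\]
We put $U=(\eta-R,\psi)$ and abbreviate \eqref{zak} to $U_t=F(U)$.

\subsection{Main results}
Fix $s>\frac52$ and $R>0$, and let $X^k=H^{k+\frac12}(\R)\times H^k(\R)$, the functions being
real. Denote by $\cO_A$ the convex set of all $U=(\eta-R,\psi)$ such that
\begin{itemize}
\item[\textbf{(A1)}] $U\in X^s$ and $\|U\|_{X^s}\le A$,
\item[\textbf{(A2)}] $\eta\ge 1/A$ on $\R$.
\end{itemize}
By a \emph{solution} on $[0,T]$ we mean a map $U\in C([0,T];X^{s-\frac32})$ which takes its values
in some $\cO_A$ and satisfies \eqref{zak} in the sense of distributions.

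\begin{theorem}[Existence]\label{thm:exist}
For every $A_0>0$ there are $T,A>0$, depending only on $s,R,A_0$, such that for each
$U_0\in\cO_{A_0}$ the system \eqref{zak} has a solution $U\in C([0,T];X^s)$ with $U(0)=U_0$ and
$U(t)\in\cO_A$ for all $t\in[0,T]$.
\end{theorem}

\begin{remark}
This is \cite[Theorem 1.1]{HK}, with the hypotheses written as they are used in
\cite[Section 7.1]{HK}: the positive lower bound is imposed on $\eta_0$ (it cannot hold for
$\eta_0-R$, which decays), and the bound on the data includes $\psi_0$.
\end{remark}

\begin{theorem}[Uniqueness and stability]\label{thm:uniq}
Let $s>\frac52$. There is $C=C(s,R,A)$ such that any two solutions $U,U'$ on $[0,T]$ with values
in $\cO_A$ satisfy
\[
\|U(t)-U'(t)\|_{H^{s-1}\times H^{s-\frac32}}
\le Ce^{Ct}\,\|U(0)-U'(0)\|_{H^{s-1}\times H^{s-\frac32}},\qquad 0\le t\le T .
\]
\end{theorem}

In \cite[Theorem 1.3]{HK} this estimate is proved for $s>4$. Our argument has three parts.

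\begin{itemize}
\item[$\mathbf{1^\circ}$] The function $r^{1/2}\Psi$ is harmonic in the $(z,r)$-plane up to a term
of order zero. The Cauchy--Riemann equations then show that $G[\eta]$ is the sum of $|D|$, an
explicit operator of order zero, and a remainder which gains half a derivative.
\item[$\mathbf{2^\circ}$] A real function is determined by its positive frequencies, on which
$|D|=-i\p_z$. There the linearization of \eqref{zak} is a \emph{differential} system, and it can
be symmetrized by hand. The result is an explicit inner product $E_U$ on $X^{s-\frac32}$ with
\begin{equation}\label{key}
\big|E_U\big(F(U)-F(U'),\,U-U'\big)\big|\le C\,\|U-U'\|^2_{X^{s-3/2}},\qquad U,U'\in\cO_A .
\end{equation}
\item[$\mathbf{3^\circ}$] No other energy estimate for \eqref{zak} is needed. Applied to a solution
and its translate in time, \eqref{key} bounds $U_t=F(U)$ in $X^{s-\frac32}$. Since $F$ is elliptic
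of order $\frac32$, this bounds $U$ in $X^s$. The same holds after adding the viscosity
$\ep U_{zz}$, which makes the equation semilinear.
\end{itemize}

We take for granted only the classical theory of the Dirichlet problem with smooth coefficients
and the Sobolev estimates \eqref{prod}--\eqref{moser}. No result of \cite{HK} is used.

\subsection{Water waves}
The proof in \cite{HK} follows the method of Alazard and M\'etivier \cite{AM} and of Alazard, Burq
and Zuily \cite{ABZ} for water waves. One paralinearizes the system, symmetrizes it by symbolic
calculus, and builds a paradifferential mollifier which nearly commutes with the principal part.
The a priori bound, the Lipschitz bounds for the remainders and the continuity in time are then
proved separately. These are the steps which $1^\circ$--$3^\circ$ replace.

We do borrow several ideas from that theory. The formula for the shape derivative is that of Lannes
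\cite{La}, and the cancellation in Lemma \ref{lem:cancel} is a variant of one in \cite{ABZ}; their
cylindrical versions are in \cite[Sections 2.3--2.4]{HK}. The gain of boundary regularity from a
parabolic equation in the normal variable is used in \cite{AM,ABZ}. Our energy contains Alinhac's
good unknown \cite{Al}, and its weights play the role of the symmetrizer of \cite{ABZ}; similar
weights appear for Korteweg fluids in \cite{BDD}. Projection on frequencies of one sign is
standard for planar waves, see for instance \cite{HIT}, and time derivatives are used to measure
the regularity of capillary flows in \cite{CS,RT}.

\subsection{Historic remarks}
General theorems on the free boundary Euler equations with surface tension, for smoother data, are
due to Coutand and Shkoller \cite{CS} and to Shatah and Zeng \cite{SZ1}. After \cite{HK}, Yang
\cite{Ya} proved existence, uniqueness and continuity of the flow map for $s>3$ without axial
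symmetry, and Shao and Yang \cite{SY} constructed the invariant manifolds of the
Rayleigh--Plateau instability. Both papers use paradifferential calculus. Our proof depends on the
symmetry and does not cover the general jets of \cite{Ya}.

Deducing a bound for $U_t$ from a contraction estimate is classical for nonlinear semigroups
\cite{Ka}, and dissipativity with respect to a metric-like functional is studied by Kobayashi and
Tanaka \cite{KT}. Closest to $3^\circ$ is the recent abstract theory of Shatah and Zeng \cite{SZ2}.
It starts from a state-dependent energy for the linearized equation, works in the domains of
integer powers of the linearization, and is applied there to capillary water waves. We prove
\eqref{key} directly at the real index $s-\frac32$, which is how the whole range $s>\frac52$ is
reached.

\subsection{Organization of paper and notation}
Section \ref{sec:DN} treats the DN operator, and Section \ref{sec:lin} the linearization and the
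ellipticity of $F$. Inequality \eqref{key} is proved in Section \ref{sec:sym} and applied to the
viscous system in Section \ref{sec:visc}. Both theorems follow in Section \ref{sec:cauchy}. The
commutator estimates are proved in Appendix \ref{app}.

Throughout,
\[
m=s-\tfrac32>1,\qquad \nu=m-\tfrac12>\tfrac12,\qquad
a=\tfrac12(1+\eta_z^2)^{-3/2},\qquad \beta=\frac1{2\eta}.
\]
Thus $X^s=H^{m+2}\times H^{m+\frac32}$. The norm and inner product of $H^k(\R)$ are $\|\cdot\|_k$
and $\la\cdot,\cdot\ra_k$, and $\la\cdot,\cdot\ra=\la\cdot,\cdot\ra_0$. We use the multipliers
\[
D=-i\p_z,\qquad \Lambda=(1+D^2)^{1/2},\qquad \sH=-i\sgn D,\qquad
\Pi=\tfrac12(1+i\sH),\qquad M=\Pi|D|^m .
\]
So $\Pi$ projects on positive frequencies, $|D|=\sH\p_z$ and $\sH^2=-1$. Constants $C$ depend only
on $s,R,A$, and constants $C_0$ only on $s,R,A_0$.

By \eqref{moser}, for $U\in\cO_A$ any $C^\infty$ function of $(\eta,\eta_z)$, such as $a$ or
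$\beta$, is a constant plus a function bounded in $H^{m+1}$. This fact and the product rule
\eqref{prod} are used without comment. Elements of $\bigcap_kH^k$ or $\bigcap_kX^k$ are called
\emph{smooth}. The smooth elements of $\cO_A$ are dense in it, because $e^{\ep\p_z^2}$ preserves
(A1) and (A2).

\section{DN operator for surface of revolution}\label{sec:DN}

The main result of this section is the expansion in Theorem \ref{thm:DN}.

The dilation $r=y\eta(z)$ turns the Dirichlet problem in $\Omega_\eta$ into a uniformly elliptic
problem in the unit cylinder of $\R^3$. By Poincar\'e's inequality and the Lax--Milgram theorem it
has a unique $H^1$ solution, which is axisymmetric and depends continuously on
$(\eta,f)\in W^{1,\infty}\times H^{1/2}$, $\inf\eta>0$. Hence $G[\eta]f$, defined by Green's
formula, depends continuously on $(\eta,f)$ as an element of $H^{-1/2}$. If $\eta-R$ and $f$ are
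smooth, elliptic regularity puts the solution in every Sobolev space of the cylinder, with smooth
dependence on parameters.

In the rest of this section $U\in\cO_A$ is smooth and $G=G[\eta]$.

\subsection{Expansion of the DN operator}

\begin{theorem}\label{thm:DN}
For every smooth real function $f$,
\begin{equation}\label{DN}
\big\|Gf-|D|f+\beta(f-\eta_z\sH f)\big\|_{m+\frac12}\le C\|f\|_m .
\end{equation}
In particular,
\begin{equation}\label{DN0}
\|Gf-|D|f\|_{m+\frac12}\le C\|f\|_{m+\frac12}.
\end{equation}
\end{theorem}

\begin{proof}
\emph{Step 1: Tangential regularity.} The function $\phi(z,y)=\Psi(z,y\eta(z))$, $0<y<1$, solves
\[
\operatorname{div}_{z,y}(y\,\sg\nabla\phi)=0,\qquad
\sg=\begin{pmatrix}\eta^2&-y\eta\eta_z\\-y\eta\eta_z&1+y^2\eta_z^2\end{pmatrix}\ge\frac1C .
\]
Let $\phi_0=e^{(y-1)\Lambda}f$, so that $\int_0^1\|\nabla\phi_0\|_k^2\,dy\le\|f\|_{k+1/2}^2$.
Test the equation with $\Lambda^{2k}(\phi-\phi_0)$. There are no boundary terms, since this
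function vanishes at $y=1$ and the weight $y$ vanishes at $y=0$. Thus
\[
\int_0^1\la\sg\nabla\phi,\nabla\phi\ra_k\,y\,dy=\int_0^1\la\sg\nabla\phi,\nabla\phi_0\ra_k\,y\,dy .
\]
Taking first $k=0$, and then $k=\nu$ with G\aa rding's inequality \eqref{garding}, we find
$\int_0^1\|\nabla\phi\|_\nu^2\,y\,dy\le C\|f\|_m^2$. As $\phi=f-\int_y^1\phi_y$, it follows that
\begin{equation}\label{tang}
\int_{1/2}^1\big(\|\phi\|_{\nu+1}^2+\|\phi_y\|_\nu^2\big)\,dy\le C\|f\|_m^2 .
\end{equation}

\emph{Step 2: Cauchy--Riemann equations.} By \eqref{laplace}, $v=r^{1/2}\Psi$ satisfies
$v_{zz}+v_{rr}=-v/(4r^2)$. For $\frac12\le y\le1$ set
\[
W(z,y)=(1+iy\eta_z)\,(v_z-iv_r)\big|_{r=y\eta},\qquad
\mu=\frac{\eta}{1+iy\eta_z},\qquad \re\mu\ge\frac1C .
\]
The chain rule gives
\[
W_y+D(\mu W)=-i\eta\,(v_{zz}+v_{rr})\big|_{r=y\eta}=\frac{i\phi}{4y^{3/2}\eta^{1/2}}=:g .
\]
Therefore $Z=\Pi W$ solves the parabolic equation
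\[
Z_y+\Lambda(\mu Z)=\tilde g,\qquad
\tilde g=\Pi g+(\Lambda-D)\Pi(\mu W)-\Lambda[\Pi,\mu]W .
\]
The multiplier $(\Lambda-D)\Pi$ has order $-1$, and $\|[\Pi,\mu]W\|_{m+1}\le C\|W\|_\nu$ by
\eqref{cH}. Moreover $W$ is a linear combination of $\phi,\phi_z,\phi_y$ whose coefficients are
$C^\infty$ functions of $(y,\eta,\eta_z)$. So \eqref{tang} yields
\begin{equation}\label{source}
\int_{1/2}^1\big(\|Z\|_\nu^2+\|\tilde g\|_m^2\big)\,dy\le C\|f\|_m^2 .
\end{equation}
Pairing the equation with $Z$ in $H^{m+\frac12}$, and using \eqref{garding} with $k=m+1$, we get
\[
\frac{d}{dy}\|Z\|_{m+\frac12}^2+\frac1C\|Z\|_{m+1}^2\le C\big(\|Z\|_\nu^2+\|\tilde g\|_m^2\big).
\]
Multiply by $(y-\frac12)^3$ and integrate over $[\frac12,1]$. The term in which the derivative
falls on the weight is absorbed, since for every $\delta>0$
\[
(y-\tfrac12)^2\|Z\|_{m+\frac12}^2\le(y-\tfrac12)^2\|Z\|_{m+1}^{4/3}\|Z\|_\nu^{2/3}
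\le\delta\,(y-\tfrac12)^3\|Z\|_{m+1}^2+\delta^{-2}\|Z\|_\nu^2 .
\]
By \eqref{source}, we conclude that $\|Z(\cdot,1)\|_{m+\frac12}\le C\|f\|_m$.

\emph{Step 3: Boundary values.} At $y=1$ one has $W=\p_z(\eta^{1/2}f)-i\eta^{1/2}(Gf+\beta f)$,
and hence
\[
Z(\cdot,1)=i\,\Pi\big\{|D|(\eta^{1/2}f)-\eta^{1/2}(Gf+\beta f)\big\}.
\]
The function in braces is real, so its $H^{m+\frac12}$ norm is $\sqrt2\,\|Z(\cdot,1)\|_{m+\frac12}$.
Finally,
\[
|D|(\eta^{1/2}f)=\eta^{1/2}\big(|D|f+\beta\eta_z\sH f\big)
+[\sH,\eta^{1/2}]f_z+[\sH,\eta^{1/2}\beta\eta_z]f,
\]
and by \eqref{cH} both commutators are bounded in $H^{m+\frac12}$ by $C\|f\|_m$. Dividing by
$\eta^{1/2}$ gives \eqref{DN}.
\end{proof}

\subsection{Shape derivative and cancellation}
Now let $\Psi$ be the harmonic extension of $\psi$, and put
\begin{equation}\label{BV}
w=G\psi,\qquad B=\Psi_r|_{r=\eta}=\frac{w+\eta_z\psi_z}{1+\eta_z^2},\qquad
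V=\Psi_z|_{r=\eta}=\psi_z-B\eta_z .
\end{equation}
Then $w=B-V\eta_z$, and by \eqref{DN0}
\begin{equation}\label{BVbound}
\|w\|_{m+\frac12}+\|B\|_{m+\frac12}+\|V\|_{m+\frac12}\le C .
\end{equation}

\begin{lemma}\label{lem:shape}
Along a smooth curve of smooth states which passes through $U$ with velocity $(h,u)$, the
derivative of $w$ at $U$ is
\begin{equation}\label{shape}
\dot w=G(u-Bh)-(Vh)_z-2\beta Bh .
\end{equation}
\end{lemma}

\begin{proof}
The derivative $\dot\Psi$ at a fixed point of space is harmonic and has trace $u-Bh$. It lies in
$H^1(\Omega_\eta)$, as its pull-back to the cylinder is $\dot\phi-(h/\eta)y\phi_y$.
Differentiating $w=(\Psi_r-\eta_z\Psi_z)|_{r=\eta}$ therefore gives
\[
\dot w=G(u-Bh)-Vh_z+h\,(\Psi_{rr}-\eta_z\Psi_{zr})|_{r=\eta}.
\]
By \eqref{laplace}, the last bracket equals $-(\Psi_{zz}+\eta_z\Psi_{zr})-\Psi_r/r$, which is
$-V_z-2\beta B$ at $r=\eta$.
\end{proof}

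\begin{lemma}\label{lem:cancel}
We have $\||D|B+V_z\|_{m+\frac12}\le C$ and $\|w-|D|\psi\|_{m+1}\le C$.
\end{lemma}

\begin{proof}
Apply \eqref{shape} to the translates of $U$, for which $(h,u)=(\eta_z,\psi_z)$ and
$\dot w=w_z$. This gives $B_z=GV-2\beta B\eta_z$. By \eqref{DN0} and \eqref{BVbound}, the function
$e=\sH V-B$ and its derivative $e_z=|D|V-B_z$ are both bounded in $H^{m+\frac12}$. The claims now
follow from \eqref{cH} and the identities
\[
|D|B+V_z=-\sH e_z,\qquad
|D|\psi-w=\sH(V+B\eta_z)-B+V\eta_z=e-\eta_z\sH e+[\sH,\eta_z]B .\qedhere
\]
\end{proof}

\section{Linearization of Zakharov's system}\label{sec:lin}

In this section we show that increments of $F$ are given, up to bounded terms, by the operator
\begin{equation}\label{L}
\cL_U\begin{pmatrix}h\\u\end{pmatrix}=
\begin{pmatrix}
|D|u-\beta(u-\eta_z\sH u)-B|D|h-Vh_z\\[2pt]
(ah_z)_z+2a\beta\eta_zh_z+B|D|u-B^2|D|h-Vu_z
\end{pmatrix},
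\end{equation}
and that $F$ is elliptic. By \eqref{BVbound}, $\cL_U:X^k\to X^{k-\frac32}$ has norm at most $C$
for $k\in\{m,s\}$. A prime marks the quantities attached to a second state $U'$. Given
$Y=(h,u)$, we write
\[
f\equiv g\ \text{ in } H^k\qquad\text{if}\qquad \|f-g\|_k\le C\|Y\|_{X^m}.
\]

\subsection{The linearized operator}

\begin{proposition}\label{prop:lin}
Let $U,U'\in\cO_A$ and $Y=U-U'$. Then $\|F(U)\|_{X^m}\le C$ and
\begin{gather}
\|F(U)-F(U')\|_{X^{k-\frac32}}+\|B-B'\|_{k-1}+\|V-V'\|_{k-1}\le C\|Y\|_{X^k},
\qquad k\in\{m,s\},\label{lip}\\
\|F(U)-F(U')-\cL_UY\|_{X^m}\le C\|Y\|_{X^m}.\label{incr}
\end{gather}
\end{proposition}

\begin{proof}
We may assume that $U,U'$ are smooth. Indeed, \eqref{lip} with $k=s$ then shows that $F,B,V$
converge in $X^m,H^{m+\frac12},H^{m+\frac12}$ along smooth approximations, and the limits are the
right ones because $G[\eta]\psi$ is continuous in $H^{-1/2}$. The bound on $F(U)$ follows from
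\eqref{BVbound}.

\emph{Step 1: The derivative of $F$.} Let $Y=(h,u)$ be any smooth vector. By \eqref{DN0},
\eqref{cD} and Lemma \ref{lem:cancel},
\[
G(Bh)\equiv|D|(Bh)\equiv B|D|h+h|D|B\equiv B|D|h-V_zh\quad\text{in }H^{m+\frac12}.
\]
The term $V_zh$ thus cancels in \eqref{shape}, and \eqref{DN} gives
\[
\dot w\equiv|D|u-\beta(u-\eta_z\sH u)-B|D|h-Vh_z\quad\text{in }H^{m+\frac12}.
\]
By \eqref{BV}, the derivative of the second component of $F$ is
\[
(ah_z)_z+2a\beta\eta_zh_z+\frac{2\beta^2h}{\sqrt{1+\eta_z^2}}-Vu_z+B(\dot w+Vh_z),
\]
and $B(\dot w+Vh_z)\equiv B|D|u-B^2|D|h$ in $H^m$. Hence
$\|dF(U)Y-\cL_UY\|_{X^m}\le C\|Y\|_{X^m}$.

Now take $Y=U-U'$, put $d=\|Y\|_{X^m}$, and integrate along $U_\theta=U-\theta Y\in\cO_A$:
\begin{equation}\label{avg}
\Big\|F(U)-F(U')-\int_0^1\cL_{U_\theta}Y\,d\theta\Big\|_{X^m}\le Cd .
\end{equation}
This proves \eqref{lip} for $F$. Since $w$ is the first component of $F$, the bounds for $B$ and
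$V$ follow from \eqref{BV}.

\emph{Step 2: Freezing the coefficients.} Say that $f\in\cD^p$ if $\|f\|_p\le C$ and
$\|f\|_{p-\frac32}\le Cd$. By interpolation such a function satisfies
\begin{equation}\label{interp}
\|f\|_{p-\tau}\le Cd^{2\tau/3},\qquad 0\le\tau\le\tfrac32 .
\end{equation}
Let $f\in\cD^p$ and $g\in\cD^q$, with $p,q\in\{m+\frac12,m+1\}$, and let $k=p+q-m-1$. Since
$(p-k)+(q-\nu)=(p-\nu)+(q-k)=\frac32$, we get from \eqref{tame} and \eqref{interp}
\begin{equation}\label{DD}
\|fg\|_k\le C\big(\|f\|_k\|g\|_\nu+\|f\|_\nu\|g\|_k\big)\le Cd .
\end{equation}
The class $\cD^{m+1}$ contains $u,\sH u,h_z,|D|h$, and the increment from $U$ to $U_\theta$ of any
$C^\infty$ function of $(\eta,\eta_z)$. The class $\cD^{m+\frac12}$ contains $u_z,|D|u$ and, by
\eqref{lip}, the increments of $B,B^2,V$. So \eqref{DD} applies to each product in
$(\cL_{U_\theta}-\cL_U)Y$. It does so with $k\ge m+\frac12$ in the first row of \eqref{L}, with
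$k=m+1$ for $ah_z$, and with $k\ge m$ for the other terms. Thus
$\|(\cL_{U_\theta}-\cL_U)Y\|_{X^m}\le Cd$, and \eqref{incr} follows from \eqref{avg}.
\end{proof}

\subsection{Ellipticity}

\begin{proposition}\label{prop:ell}
Let $A\ge A_0$, $U\in\cO_A$, $U'\in\cO_{A_0}$ and $Y=U-U'$. Let $\ep\ge0$, and suppose that
$U,U'$ are smooth if $\ep>0$. Then, with constants independent of $\ep$,
\[
\|Y\|_{X^s}\le C_0\|F(U)-F(U')+\ep Y_{zz}\|_{X^m}+C\|Y\|_{X^m}^{1/4}.
\]
\end{proposition}

\begin{proof}
By density we may take $U,U'$ smooth. Write $Y=(h,u)$, $d=\|Y\|_{X^m}\le 2A$, and
\[
F(U)=(|D|\psi,\,a\eta_{zz})+N(U).
\]
Lemma \ref{lem:cancel} and \eqref{BVbound} show that $N$ is bounded in $X^{m+\frac12}$. Also
$\|N(U)-N(U')\|_{X^{m-3/2}}\le Cd$, by \eqref{lip} and because $a\eta_{zz}$ is the derivative of a
$C^\infty$ function of $\eta_z$. Interpolating, $\|N(U)-N(U')\|_{X^m}\le Cd^{1/4}$. Moreover
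$\|(a-a')\eta_{zz}\|_m\le Cd^{2/3}$ by \eqref{interp}. Consequently
\[
g=(g_1,g_2):=(|D|u+\ep h_{zz},\ a'h_{zz}+\ep u_{zz})
\]
differs from $F(U)-F(U')+\ep Y_{zz}$ by at most $Cd^{1/4}$ in $X^m$. The viscosity drops out of
the combination
\[
\la g_2,h_{zz}\ra_m-\la g_1,u_{zz}\ra_m=\la a'h_{zz},h_{zz}\ra_m+\||D|^{3/2}u\|_m^2 .
\]
Since $U'\in\cO_{A_0}$, inequality \eqref{garding} gives
$\|Y\|_{X^s}^2\le C_0\|g\|_{X^m}\|Y\|_{X^s}+C_0\|Y\|_{X^{m+1/2}}^2$. Interpolating the last norm
between $X^m$ and $X^s$, we obtain $\|Y\|_{X^s}\le C_0(\|g\|_{X^m}+d)$.
\end{proof}

\section{Symmetrizer}\label{sec:sym}

The aim of this section is to construct the inner product in \eqref{key}. For $U\in\cO_A$
introduce the weights
\[
\rho=a^{(m+1)/3},\qquad \sigma=\rho\,\eta^{1/2},\qquad \gamma=\rho^2/a,
\]
and attach to $Y=(h,u)\in X^m$ the complex functions
\[
P=\sigma Mh\in H^{1/2},\qquad Q=\eta^{1/2}(Mu-B\,Mh)\in L^2 .
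\]
If $\tilde P,\tilde Q$ are attached in the same way to $\tilde Y$, we define
\begin{equation}\label{E}
E_U(Y,\tilde Y)=\re\la(|D|+\beta)P,\tilde P\ra+\re\la\gamma Q,\tilde Q\ra+\la Y,\tilde Y\ra,
\qquad |Y|_U^2=E_U(Y,Y).
\end{equation}

\begin{theorem}\label{thm:sym}
For $U,U'\in\cO_A$ the symmetric form $E_U$ has the following properties.
\begin{itemize}
\item[\textup{(E1)}] $C^{-1}\|Y\|_{X^m}\le|Y|_U\le C\|Y\|_{X^m}$.
\item[\textup{(E2)}] $|E_U(Y,\tilde Y)-E_{U'}(Y,\tilde Y)|
\le C\|U-U'\|_{X^m}\|Y\|_{X^m}\|\tilde Y\|_{X^m}$.
\item[\textup{(E3)}] $|E_U(Y_z,\tilde Y)+E_U(Y,\tilde Y_z)|\le C\|Y\|_{X^m}\|\tilde Y\|_{X^m}$
for $Y,\tilde Y\in X^{m+1}$.
\item[\textup{(E4)}] $|E_U(F(U)-F(U'),U-U')|\le C\|U-U'\|_{X^m}^2$.
\end{itemize}
\end{theorem}

\begin{proof}
We shall use two instances of \eqref{prod}, both of which rest on $s>\frac52$:
\begin{equation}\label{two}
H^\nu\cdot H^k\subset H^k\quad(k=0,\tfrac12),\qquad H^{m-1}\cdot H^{1/2}\subset L^2 .
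\end{equation}

\emph{Step 1: Proof of \textup{(E1)--(E3)}.} The weights and $\beta$ lie between $1/C$ and $C$.
So $|Y|_U$ is equivalent to $\|P\|_{1/2}+\|Q\|_0+\|Y\|_0$, and hence to
$\|Mh\|_{1/2}+\|Mu\|_0+\|Y\|_0$. As $h$ and $u$ are real, this is (E1).

The increments from $U$ to $U'$ of $\beta,\sigma,\gamma,\eta^{1/2}$ in $H^\nu$, and that of $B$ in
$H^{m-1}$, are at most $C\|U-U'\|_{X^m}$; see \eqref{lip}. Now (E2) follows from \eqref{two}.

Translating $U,Y,\tilde Y$ together leaves \eqref{E} unchanged, so that
\[
E_U\big(Y(\cdot+\tau),\tilde Y(\cdot+\tau)\big)-E_U(Y,\tilde Y)
=E_{U(\cdot-\tau)}(Y,\tilde Y)-E_U(Y,\tilde Y).
\]
Since $\|U(\cdot-\tau)-U\|_{X^m}\le A|\tau|$, we get (E3) from (E2) by dividing by $\tau$ and
letting $\tau\to0$.

\emph{Step 2: Reduction to a differential system.} By \eqref{incr} and density, (E4) will follow
once we show that
\begin{equation}\label{skew}
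|E_U(Y,\cL_UY)|\le C\|Y\|_{X^m}^2\qquad\text{for smooth $U$ and $Y=(h,u)$.}
\end{equation}
Put $p=Mh$ and $q=Mu-Bp$, so that $p\equiv0$ in $H^{1/2}$ and $q\equiv0$ in $L^2$. Write
$\cL_UY=(\dot h,\dot u)$, and let $\dot p,\dot q,\dot P,\dot Q$ be the functions attached to this
vector. Apply $M$ to \eqref{L}. Using $M|D|=DM$, $M\sH=-iM$, and the commutator estimates
\eqref{cM} and \eqref{cM2}, we find
\begin{align*}
M\dot h&\equiv DMu-\beta(1+i\eta_z)Mu-BDp-Vp_z&&\text{in }H^{1/2},\\
M\dot u&\equiv ap_{zz}+\big((m+1)a_z+2a\beta\eta_z\big)p_z+BDMu-B^2Dp-V(Mu)_z&&\text{in }L^2 .
\end{align*}
Substitute $Mu=q+Bp$, and note that $B_zp\equiv0$ in $H^{1/2}$ by \eqref{two}. In
$\dot p=M\dot h$ and $\dot q=M\dot u-B\dot p$ the remaining terms containing $B$ cancel or are
negligible:
\begin{equation}\label{pq}
\begin{aligned}
\dot p&\equiv Dq-\beta(1+i\eta_z)q-Vp_z&&\text{in }H^{1/2},\\
\dot q&\equiv ap_{zz}+\big((m+1)a_z+2a\beta\eta_z\big)p_z-Vq_z&&\text{in }L^2 .
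\end{aligned}
\end{equation}

\emph{Step 3: Symmetric form.} Since $(\eta^{1/2})_z=\beta\eta_z\eta^{1/2}$ and
$3\rho_z/\rho=(m+1)a_z/a$, the functions $P=\sigma p$ and $Q=\eta^{1/2}q$ satisfy
\begin{align*}
(D-\beta)Q&=\eta^{1/2}\big\{Dq-\beta(1+i\eta_z)q\big\},\\
(\rho P_z)_z&=\gamma\eta^{1/2}\big\{ap_{zz}+\big((m+1)a_z+2a\beta\eta_z\big)p_z\big\}
+(\rho\sigma_z)_z\,p,\\
-(D-\beta)\rho(D+\beta)P&=(\rho P_z)_z+\big(i(\rho\beta)_z+\rho\beta^2\big)P .
\end{align*}
The last terms of the second and third lines are $\equiv0$ in $L^2$, by \eqref{two}. Multiplying
the two lines of \eqref{pq} by $\sigma$ and $\gamma\eta^{1/2}$ respectively, we arrive at
\begin{equation}\label{PQ}
\begin{aligned}
\dot P&\equiv\rho(D-\beta)Q-VP_z&&\text{in }H^{1/2},\\
\gamma\dot Q&\equiv-(D-\beta)\rho(D+\beta)P-\gamma VQ_z&&\text{in }L^2 .
\end{aligned}
\end{equation}

\emph{Step 4: Cancellation.} As $p=\Pi p$, we have $(|D|-D)P=-2|D|[\Pi,\sigma]p\equiv0$ in $H^1$,
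by \eqref{cH} with $k=2$. The bound for $\cL_U:X^m\to X^{m-\frac32}$ shows that $\dot P\equiv0$ in
$H^{-1}$ and that $|\la Y,\cL_UY\ra|\le C\|Y\|_{X^m}^2$. Hence, up to errors
$O(\|Y\|_{X^m}^2)$, the quantity $E_U(Y,\cL_UY)$ equals
\[
\re\la(D+\beta)P,\dot P\ra+\re\la Q,\gamma\dot Q\ra .
\]
Insert \eqref{PQ}. The two terms which couple $P$ and $Q$ cancel, because $D-\beta$ and $\rho$ are
symmetric. Furthermore $\la DP,VP_z\ra=-i\int V|P_z|^2\,dz$ is purely imaginary. What remains is
\[
-\re\la\beta P,VP_z\ra-\re\la Q,\gamma VQ_z\ra
=\frac12\int_\R\big\{(\beta V)_z|P|^2+(\gamma V)_z|Q|^2\big\}\,dz .
\]
This is $O(\|Y\|_{X^m}^2)$ since $V_z$ is bounded in $H^\nu\subset L^\infty$, and \eqref{skew} is
proved.
\end{proof}

\section{A priori estimates for the viscous system}\label{sec:visc}

For $0\le\ep\le1$ consider
\begin{equation}\label{visc}
U_t=F(U)+\ep U_{zz}.
\end{equation}
We call $U$ an \emph{$(\ep,A)$-solution} on $[0,T]$ if it takes its values in $\cO_A$, is Lipschitz
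into $X^m$ with $\|U_t\|_{X^m}\le A$, and satisfies \eqref{visc} for almost every $t$. When
$\ep>0$ we also require that $U\in C^1([0,T];X^k)$ for all $k$. The main result of this section is
Proposition \ref{prop:unif}, which provides such solutions with $T$ and $A$ independent of $\ep$.

\subsection{Contraction inequality}

\begin{lemma}\label{lem:contr}
Let $U$ be an $(\ep,A)$-solution and $U'$ an $(\ep',A)$-solution on $[0,T]$, where $\ep,\ep'$ are
both positive or both zero. Then $Y=U-U'$ satisfies
\begin{equation}\label{contr}
|Y(t)|_{U(t)}^2\le e^{Ct}\big(|Y(0)|_{U(0)}^2+|\ep-\ep'|\big).
\end{equation}
If $\ep>0$, then also
\begin{equation}\label{Ut}
|U_t(t)|_{U(0)}\le e^{Ct}\,|U_t(0)|_{U(0)} .
\end{equation}
\end{lemma}

\begin{proof}
By (E2) the function $|Y(t)|^2_{U(t)}$ is Lipschitz, and almost everywhere its derivative is at
most $2E_U(Y_t,Y)+C|Y|_U^2$. Here
\[
Y_t=\big(F(U)-F(U')\big)+\ep Y_{zz}+(\ep-\ep')U'_{zz}.
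\]
The first term is handled by (E4). For the other two, which are absent in the inviscid case, (E1)
and (E3) give
\begin{gather*}
E_U(Y_{zz},Y)\le-|Y_z|_U^2+C|Y_z|_U|Y|_U\le C|Y|_U^2,\\
|E_U(U'_{zz},Y)|\le C\|U'\|_{X^{m+1}}\|Y\|_{X^{m+1}}\le C .
\end{gather*}
Gr\"onwall's inequality proves \eqref{contr}. Now take $U'=U(\cdot+\tau)$, the translate in time,
divide by $\tau^2$ and let $\tau\to0^+$. We get $|U_t(t)|_{U(t)}\le e^{Ct}|U_t(0)|_{U(0)}$. This
implies \eqref{Ut}, since $|\cdot|_{U(0)}^2\le(1+Ct)|\cdot|_{U(t)}^2$ by (E2).
\end{proof}

\subsection{Uniform estimates}

\begin{proposition}\label{prop:unif}
There are $T,A>0$, depending only on $s,R,A_0$, such that for every $U_0\in\cO_{A_0}$ and
$0<\ep\le1$ there is an $(\ep,A)$-solution $U^\ep$ on $[0,T]$ with $U^\ep(0)=e^{\ep\p_z^2}U_0$.
Moreover $U^\ep_t(0)\to F(U_0)$ in $X^m$ as $\ep\to0$.
\end{proposition}

\begin{proof}
The datum $U^\ep(0)$ is smooth, lies in $\cO_{A_0}$ and tends to $U_0$ in $X^s$. Also
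$\ep\|U^\ep_{zz}(0)\|_{X^m}\le C_0\ep^{3/4}$. By Proposition \ref{prop:lin}, the right side of
\eqref{visc} at $t=0$ is therefore bounded by $C_0$ in $X^m$, and converges there to $F(U_0)$.
We now fix $\ep$ and write $U=U^\ep$.

\emph{Step 1: Local solution.} The norm of $e^{\ep t\p_z^2}:X^k\to X^{k+\lambda}$ is
$O(1+(\ep t)^{-\lambda/2})$, which is integrable at $t=0$ if $0\le\lambda<2$. By \eqref{lip}, $F$ is
Lipschitz from $X^s$ to $X^{s-\frac32}$ on every $\cO_A$. The contraction principle thus gives a
maximal solution, continuous in $X^s$, of
\[
U(t)=e^{\ep t\p_z^2}U(0)+\int_0^te^{\ep(t-\tau)\p_z^2}F(U(\tau))\,d\tau,
\]
and it can be continued as long as it stays in some $\cO_A$. If $U$ is continuous in $X^k$ with
$k\ge s$, then $F(U)$ is continuous in $X^{k-\frac32}$, by Proposition \ref{prop:lin} with $k$ in
place of $s$. Taking $\lambda=\frac74$, we see that $U$ is continuous in $X^{k+\frac14}$. By
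induction and \eqref{visc}, $U$ is $C^1$ in every $X^k$ on its whole interval of existence.

\emph{Step 2: Bootstrap.} Let $A\ge A_0$, and suppose that $U$ is an $(\ep,A)$-solution on $[0,t]$.
Then $\|U(t)-U(0)\|_{X^m}\le At$. Since $U(0)\in\cO_{A_0}$, we get from \eqref{Ut} and (E1) that
$\|U_t(t)\|_{X^m}\le C_0e^{Ct}$. Proposition \ref{prop:ell} with $U'=U(0)$ reads
\begin{equation}\label{ellt}
\|U(t)-U(0)\|_{X^s}\le C_0\|U_t(t)-U_t(0)\|_{X^m}+Ct^{1/4}.
\end{equation}
Altogether,
\[
\|U(t)\|_{X^s}+\|U_t(t)\|_{X^m}\le C_0e^{Ct}+Ct^{1/4},\qquad \eta(t)\ge\frac1{A_0}-Ct,
\]
where $C_0$ does not depend on $A$; we take it so large that the first inequality holds at $t=0$.
Choose $A=4\max\{C_0,A_0\}$, and then $T$ so small that $C_0e^{CT}+CT^{1/4}\le A/2$ and
$1/A_0-CT\ge2/A$. For $t\le T$ the bounds assumed on $[0,t]$ are thus improved by a factor $2$. By
continuity, $U$ exists and is an $(\ep,A)$-solution on $[0,T]$.
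\end{proof}

\section{Cauchy problem}\label{sec:cauchy}

We now prove Theorems \ref{thm:exist} and \ref{thm:uniq}.

\subsection{Existence}\label{ssec:exist}
Let $U^\ep$ be given by Proposition \ref{prop:unif}. By \eqref{contr} and (E1), this family is
Cauchy in $C([0,T];X^m)$ as $\ep\to0$. Its limit $U$ satisfies $U(0)=U_0$, and it takes its values
in $\cO_A$ because this set is closed in $X^m$. By \eqref{lip} with $k=m$,
\begin{equation}\label{conv}
U^\ep_t=F(U^\ep)+\ep U^\ep_{zz}\longrightarrow F(U)\quad\text{in }C([0,T];X^{m-\frac32}).
\end{equation}
So $U$ is a solution. This proves Theorem \ref{thm:exist} except for the continuity in $X^s$,
which is established in Section \ref{ssec:cont}.

\subsection{Uniqueness and stability}
Let $U$ be any solution with values in $\cO_A$. By Proposition \ref{prop:lin}, $U_t=F(U)$ is
continuous in $X^{m-\frac32}$ and bounded in $X^m$, hence weakly continuous in $X^m$. Thus $U$ is a
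$(0,A')$-solution for some $A'=A'(s,R,A)$. Theorem \ref{thm:uniq} now follows from (E1) and
\eqref{contr} with $\ep=\ep'=0$. \qed

\subsection{Continuity in time}\label{ssec:cont}
We use the norm-convergence and time-reversal argument familiar from symmetric hyperbolic systems
\cite[Chapter 2]{Ma}. Let $U$ be the solution constructed in Section \ref{ssec:exist}. For each
$t$, the vectors $U^\ep_t(t)$ are bounded in $X^m$, so by \eqref{conv} they converge weakly in
$X^m$ to $F(U(t))$. At $t=0$ the convergence is strong, and $E_{U^\ep(0)}\to E_{U_0}$ in norm by
(E2). Passing to the limit in \eqref{Ut} gives
\[
|F(U(t))|_{U_0}\le e^{Ct}\,|F(U_0)|_{U_0}.
\]
As $t\to0^+$, $F(U(t))$ tends weakly to $F(U_0)$ in the Hilbert space $(X^m,E_{U_0})$, and by the
last inequality it does so strongly. Proposition \ref{prop:ell} with $\ep=0$ then shows that
$U(t)\to U_0$ in $X^s$.

By uniqueness, any solution agrees, just after any time $t_0$, with the one constructed from its
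value at $t_0$. Hence every solution is right-continuous in $X^s$. Since
$t\mapsto(\eta-R,-\psi)(T-t)$ is again a solution, $U$ is also left-continuous. This completes the
proof of Theorem \ref{thm:exist}. \qed

\appendix

\section{Sobolev and commutator inequalities}\label{app}

We use three classical estimates on $\R$; see \cite[Chapter 8]{Ho} and \cite[Chapter 2]{BCD}:
\begin{align}
\|fg\|_k&\lesssim\|f\|_p\|g\|_q
&&\text{if }p+q>0,\ k\le\min\{p,q\},\ k<p+q-\tfrac12,\label{prod}\\
\|fg\|_k&\lesssim\|f\|_k\|g\|_{L^\infty}+\|f\|_{L^\infty}\|g\|_k&&\text{if }k\ge0,\label{tame}\\
\|\Theta(f)\|_k&\le C_{\Theta,k}(\|f\|_{L^\infty})\,\|f\|_k
&&\text{if }k\ge0,\ \Theta\in C^\infty(\R^n),\ \Theta(0)=0.\label{moser}
\end{align}

\begin{lemma}\label{lem:comm}
For $m>1$ the following estimates hold:
\begin{align}
\|[\Lambda^k,c]g\|_0&\lesssim\|c\|_{m+1}\|g\|_{k-1},&&0\le k\le m+1,\label{cL}\\
\|[M,c]g\|_k&\lesssim\|c\|_{m+\frac12}\|g\|_{m-1+k},&&0\le k\le\tfrac12,\label{cM}\\
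\|M(cg)_z-cMg_z-(m+1)c_zMg\|_0&\lesssim\|c\|_{m+1}\|g\|_{m-\frac12},\label{cM2}\\
\||D|(cg)-c|D|g-g|D|c\|_{m+\frac12}&\lesssim\|c\|_{m+\frac12}\|g\|_{m+\frac12},\label{cD}\\
\|[\sH,c]g\|_k=2\|[\Pi,c]g\|_k&\lesssim\|c\|_{m+1}\|g\|_{k-\frac32},&&0\le k\le m+1.\label{cH}
\end{align}
The left sides do not change when a constant is added to $c$.
\end{lemma}

\begin{proof}
Each expression is a bilinear Fourier multiplier with a symbol $b(\theta,\xi)$, where $\theta$ is
the frequency of $c$ and $\xi$ that of $g$. Write $\la\xi\ra=(1+\xi^2)^{1/2}$, and let $\ell$ and
$L$ be the smaller and the larger of $\la\theta\ra,\la\xi\ra$. Such a multiplier maps
$H^p\times H^q$ to $H^j$ provided that
\begin{equation}\label{crit}
\la\theta+\xi\ra^j\,|b(\theta,\xi)|\lesssim\la\theta\ra^p\la\xi\ra^q\,\ell^{-\nu}.
\end{equation}
Indeed $\ell^{-\nu}\le\la\theta\ra^{-\nu}+\la\xi\ra^{-\nu}$, multiplication by
$\la\cdot\ra^{-\nu}$ maps $L^2$ to $L^1$ as $\nu>\frac12$, and $L^1*L^2\subset L^2$. Up to constant
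factors the five symbols are
\begin{gather*}
\la\theta+\xi\ra^k-\la\xi\ra^k,\qquad(\theta+\xi)_+^m-\xi_+^m,\qquad
(\theta+\xi)_+^{m+1}-\xi_+^{m+1}-(m+1)\theta\,\xi_+^m,\\
|\theta+\xi|-|\xi|-|\theta|,\qquad\sgn(\theta+\xi)-\sgn\xi .
\end{gather*}
The first is estimated by the mean value theorem if $|\theta|\le\frac12\la\xi\ra$, and by $L^k$
otherwise. The next two are estimated by Taylor's formula, since $\xi_+^m$ is $C^1$. The fourth is
at most $2\ell$ in modulus, and the last vanishes unless $|\xi|\le|\theta|$. So \eqref{crit} can be
read off from the following table, using only $1\le\ell\le L$.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c|c}
&\text{left side of \eqref{crit}}&\text{right side, }L=\la\xi\ra&\text{right side, }L=\la\theta\ra\\
\hline
\text{\eqref{cL}}&\lesssim\la\theta\ra L^{k-1}&\ell^{3/2}L^{k-1}&L^{m+1}\ell^{\,k-m-1/2}\\
\text{\eqref{cM}}&\lesssim\la\theta\ra L^{m-1+k}&\ell\,L^{m-1+k}&L^{m+1/2}\ell^{\,k-1/2}\\
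\text{\eqref{cM2}}&\lesssim\la\theta\ra^2L^{m-1}&\ell^{3/2}L^{m-1/2}&L^{m+1}\\
\text{\eqref{cD}}&\lesssim\ell\,L^{m+1/2}&\ell\,L^{m+1/2}&\ell\,L^{m+1/2}\\
\text{\eqref{cH}}&\lesssim L^k\,\mathbf 1_{|\xi|\le|\theta|}&\text{not needed}&L^{m+1}\ell^{\,k-m-1}
\end{array}
\]
\end{proof}

Finally we record G\aa rding's inequality. Let $c$ be a complex function or a real symmetric
matrix, equal to a constant $c_\infty$ plus an element of $H^{m+1}$, with $\re c\ge c_0>0$. By
\eqref{cL}, $\re\la cg,g\ra_k\ge c_0\|g\|_k^2-K\|g\|_{k-1}\|g\|_k$. Interpolation then gives
\begin{equation}\label{garding}
\re\la cg,g\ra_k\ge\frac{c_0}2\|g\|_k^2-K'\|g\|_0^2,\qquad0\le k\le m+1,
\end{equation}
where $K,K'$ depend only on $m$, $k$, $c_0$ and $\|c-c_\infty\|_{m+1}$.

\end{document}
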